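# Rayleigh functional for the excited states of trapped condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Rayleigh quotient of a Sturm–Liouville operator has exactly one stationary point with $k$ nodes, and the minmax principle finds it. We prove that the nonlinear Rayleigh functional of a repulsive condensate has the same structure at every coupling. This holds in a class of one-dimensional traps, including the harmonic one, and for vortex states in the planar harmonic trap. At a prescribed norm there is exactly one state with $k$ nodes. Its second variation is nondegenerate, with $k$ negative real directions, and the minmax levels exhaust the stationary energies. This yields an optimization method that converges geometrically to the $k$th excited state from any initial position of the nodes. The proof rests on an identity that writes the derivative of the particle number with respect to the chemical potential as a sum of nonnegative terms, although the linearized operator is indefinite.

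## I. Introduction

In the mean-field theory of a Bose–Einstein condensate, the number of atoms is given and the chemical potential is unknown. Shchesnovich and Cavalcanti [1] proposed to search for the stationary states with the Rayleigh functional, that is, the energy of the normalized order parameter. They showed that its extremals are the stationary states and that its second variation singles out the energy minima. Their method is a nonlinear counterpart of Poincaré's minmax principle for the lowest level. For the excited states, they noted that no general approach is guaranteed to compute them all.

We supply such a guarantee for the functional

$$
\mathcal R\{\psi\}=E\Big\{\frac{\psi}{\|\psi\|}\Big\},\qquad
E\{f\}=\int_I\Big(|f'|^2+V|f|^2+\frac{2g}{p+1}|f|^{p+1}\Big)\varrho\,dx, \tag{1}
$$

where $g>0$ and $\|f\|^2=\int_I|f|^2\varrho\,dx$. Two geometries are considered.

*Case 1D.* Here $I=\mathbb R$, $\varrho=1$ and $1<p\le5$, which covers the cubic and quintic equations. The trap $V\in C^2$ satisfies $V(0)=V'(0)=0$ and $V''>0$ for $x\ne0$, and $\log V''=O(|x|)$ at infinity. We assume that

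$$
r=V'/V''\ \text{ extends to a } C^1 \text{ function on }\mathbb R,\qquad r'\ge-\tfrac13 . \tag{2}
$$

The inequality says that $|V'|^{-1/3}$ is convex on each side of the minimum. Examples are $|x|^d$ with $d\ge2$, $x^2+ax^4$ with $a\ge0$, $\cosh x-1$, and the asymmetric trap $e^x-1-x$.

*Case 2D.* Here $I=(0,\infty)$, $\varrho=x$, $p=3$ and $V=x^2+m^2/x^2$, with an integer $m\ge1$. This is the planar Gross–Pitaevskii functional for the vortex states $f(x)e^{im\vartheta}$ in the harmonic trap. The nodes of $f$ are dark rings.

Let us recall what is known. The ground state is computed by normalized gradient flows [2], and global convergence from nonnegative data is proved for a Sobolev gradient scheme [3]. For the excited states, the existence of nodal solutions and their variational characterization go back to Hempel [4], Heinz [5] and Weth [6]. Alfimov and Zezyulin [7] asked whether all modes can be listed, even for $V=x^2$. They did so numerically in a bounded range of chemical potentials. In a double well they found additional asymmetric branches, so some condition on the trap is needed. Excited states have also been analyzed in the Thomas–Fermi limit [8], and ring states have been computed in Refs. [9, 10].

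The closest algorithmic result known to us is that of Liu, Xie and Yuan [11]. Their idealized saddle dynamics converges locally, provided the target state is nondegenerate. Recent uniqueness theorems concern radial nodal states at a fixed frequency [12], positive solutions at a fixed norm [13], and least energy nodal states on a segment without a trap [14].

The new results here are uniqueness and nondegeneracy of every excited state *at a prescribed norm*, completeness of the minmax levels, and convergence from arbitrary initial data. The main obstacle is that the particle number might fold along a branch. For the ground state this is excluded by positivity of the linearized operator, but for an excited state that operator is indefinite.

The paper is organized as follows. Section II classifies the stationary points of $\mathcal R$. Section III gives the numerical method and the minmax principle. Section IV derives the identity on which both rest, and Section V discusses the scope of the results.

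## II. Stationary points of the Rayleigh functional

We begin with the linear problem. Let $X$ be the space of functions with $\int(|f'|^2+(1+V)|f|^2)\varrho\,dx<\infty$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\varrho\,dx)$. The space $X$ embeds compactly in $L^2(\varrho\,dx)$. It also embeds continuously in the bounded continuous functions vanishing at the ends of $I$. In Case 2D this follows from $|f(x)|^2\le2\|f'\|\,\|f/x\|$.

Put $\hat H=-\varrho^{-1}\partial_x\varrho\,\partial_x+V$. By Sturm's theorem, $\hat H$ plus a bounded real potential has simple eigenvalues, and its $(k+1)$th eigenfunction has $k$ nodes.

The normalized stationary points of $\mathcal R$ solve

$$
\hat Hf+g|f|^{p-1}f=\mu f,\qquad\|f\|=1 . \tag{3}
$$

Thus $f$ is real up to a constant phase. It has $k$ nodes exactly when $\mu$ is the $(k+1)$th eigenvalue of $\hat H+g|f|^{p-1}$. From now on functions are real unless stated otherwise. Set

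$$
L=\hat H+pg|f|^{p-1}-\mu,\qquad L_-=\hat H+g|f|^{p-1}-\mu .
$$

For $v,w\perp f$ we have

$$
\mathcal R\{f+t(v+iw)\}=E\{f\}+t^2\big(\langle v,Lv\rangle+\langle w,L_-w\rangle\big)+o(t^2).
$$

**Theorem 1.** *In Cases 1D and 2D, for every $g>0$ and $k\ge0$, Eq. (3) has exactly one solution $f_k$ with $k$ nodes, up to a constant phase. There are no other solutions. The second variation of $\mathcal R$ is nondegenerate on the orthogonal complement of $f_k$, with $k$ negative real directions and $k$ negative imaginary directions. The chemical potential satisfies $d\mu_k/dg>0$.*

The essential ingredient is proved in Section IV.

**Proposition.** *Let $f$ solve (3) with $g>0$, and let $v\in X$ solve $Lv=\lambda f$ with $\lambda\in\mathbb R$. Then $\lambda\langle f,v\rangle>0$, unless $\lambda=0$ and $v=0$.*

### A. Energy with prescribed nodes

Let $\Omega_k$ be the set of points $\xi=(\xi_1<\dots<\xi_k)$ in $I^k$. The $\xi_j$ divide $I$ into $k+1$ *cells*. Define

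$$
X_\xi=\{h\in X:\ h(\xi_j)=0\ \text{for all } j\},\qquad
\mathcal V(\xi)=\min_{0\ne h\in X_\xi}\mathcal R\{h\}. \tag{4}
$$

The minimum is attained by compactness. For $g>0$ the energy is strictly convex in the density $h^2$, as in Ref. [15], so there is a unique nonnegative normalized minimizer $h_\xi$. It solves the differential equation in (3) in every cell, with a common $\mu$. In a given cell it either vanishes identically, and we call the cell *empty*, or it is positive, with nonzero slopes at the adjacent points $\xi_j$.

Some cell always contains a subinterval of $[1,2]$ of length $1/(k+1)$. A trial function supported there gives bounds

$$
\mathcal V(\xi)\le\bar E,\qquad \mu\le\tfrac{p+1}{2}\bar E=:\bar\mu, \tag{5}
$$

uniformly in $\xi$ and in $g\in[0,G]$.

If $f$ solves (3) and has the nodes $\xi$, then $E\{f\}=\mathcal V(\xi)$. Indeed, convexity gives $E\{h\}-E\{f\}\ge\langle h,L_-h\rangle$ for normalized $h\in X_\xi$. The right side is nonnegative, because $|f|$ is a positive Dirichlet zero mode of $L_-$ in each cell.

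### B. Continuation from the linear problem

We now prove Theorem 1. Let $\Sigma$ be the set of triples $(g,f,\mu)$ with $0\le g\le G$ such that $f$ solves (3) and has $k$ nodes.

The set $\Sigma$ is compact. By (5), any sequence in it is bounded in $X$, so a subsequence converges in $L^2$ and $L^{p+1}$. Equation (3) then gives convergence in $X$. The potentials $g|f|^{p-1}$ converge uniformly, so $\mu$ remains the $(k+1)$th eigenvalue in the limit.

The linearization of (3) is the map $(v,\lambda)\mapsto(Lv-\lambda f,\ 2\langle f,v\rangle)$, which is Fredholm of index zero. It is injective for $g>0$ by the Proposition, and for $g=0$ by simplicity of the eigenvalues. By the implicit function theorem, each point of $\Sigma$ lies on a unique local $C^1$ branch parametrized by $g$. The position of $\mu$ in the spectrum, and hence the number of nodes, is constant along this branch.

The number of points of $\Sigma$ over a given $g$ is therefore constant. At $g=0$ it equals two, corresponding to $\pm f_k$. This proves existence and uniqueness.

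The same injectivity says that $\langle v,Lv\rangle$ is nondegenerate on $f_k^\perp$. This form is a compact perturbation of a positive definite one and depends continuously on $g$. Its index thus keeps the value $k$ that it has at $g=0$. The claim for $L_-$ is Sturm's theorem.

Finally, let $u=g^{1/(p-1)}f_k$, and let a dot denote $d/dg$. Then $L\dot u=\dot\mu_ku$ and $\langle f_k,\dot u\rangle>0$, so the Proposition gives $\dot\mu_k>0$. ∎

## III. Numerical search for the excited states

An excited state is a saddle point of $\mathcal R$. We separate its stable and unstable directions by minimizing over the profile and maximizing over the nodes. The use of the nodes as variables is due to Nehari [16]; see also Refs. [4, 5]. Write $E_k=E\{f_k\}$, and let $\xi^*$ be the nodes of $f_k$.

### A. Ascent in the positions of the nodes

The function $\mathcal V$ is $C^1$ on $\Omega_k$, with

$$
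\frac{\partial\mathcal V}{\partial\xi_j}=\varrho(\xi_j)\big[h_\xi'(\xi_j+0)^2-h_\xi'(\xi_j-0)^2\big]. \tag{6}
$$

To see this, fix $\xi^0$ and take smooth cutoffs $\chi_j$, equal to one near $\xi^0_j$, with disjoint compact supports in $I$. Put $\Phi_\xi(x)=x+\sum_j(\xi_j-\xi_j^0)\chi_j(x)$. Near $\xi^0$, the value $\mathcal V(\xi)$ is the minimum of

$$
\tilde{\mathcal R}(\xi,h)=\mathcal R\{h\circ\Phi_\xi^{-1}\}
$$

over the fixed space $X_{\xi^0}$. A change of variable shows that $\tilde{\mathcal R}$ and $\partial_\xi\tilde{\mathcal R}$ are jointly continuous. The minimizer depends continuously on $\xi$ in $X$, by compactness and uniqueness. Comparing the minimizers at two nearby points shows that $\mathcal V$ is $C^1$, with gradient $\partial_\xi\tilde{\mathcal R}$ evaluated at the minimizer.

If $\mathcal L(x,h,h')$ is the integrand of $E-\mu\|h\|^2$, this gradient has the components

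$$
\int\big[\mathcal L_x\chi_j+(\mathcal L-h'\mathcal L_{h'})\chi_j'\big]dx .
$$

In each cell $(\mathcal L-h'\mathcal L_{h'})'=\mathcal L_x$, and at a node $\mathcal L-h'\mathcal L_{h'}=-\varrho h'^2$. This gives (6).

The method is the iteration

$$
\xi^{(i+1)}=\xi^{(i)}+t_i\nabla\mathcal V(\xi^{(i)}). \tag{7}
$$

Here $t_i$ is the largest of $1,\frac12,\frac14,\dots$ for which:

- no node moves by more than 1;
- each bounded cell keeps at least half of its length;
- $\mathcal V$ increases by at least $\frac12t_i|\nabla\mathcal V(\xi^{(i)})|^2$.

Each evaluation of $\mathcal V$ is a ground state problem, convex in the density. We assume that it is solved exactly.

**Theorem 2.** *For every $k\ge1$, $g>0$ and $\xi^{(0)}\in\Omega_k$, the iteration (7) converges geometrically to $\xi^*$. The minimizers $h_{\xi^{(i)}}$, taken with alternating signs in successive cells, converge in $X$ to $\pm f_k$. The point $\xi^*$ is the unique maximizer of $\mathcal V$.*

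*There is only one critical point.* If $\nabla\mathcal V=0$, the slopes in (6) have equal absolute values. At least one cell is nonempty, so all of them are. Alternating the signs of $h_\xi$ gives a $C^1$ solution of (3) with $k$ nodes. Theorem 1 then forces $\xi=\xi^*$.

*The iterates stay in a compact subset of $\Omega_k$.* In a nonempty cell, the lowest Dirichlet eigenvalue of $\hat H$ is below $\bar\mu$. Such a cell therefore meets the bounded set $\{V<\bar\mu\}$ and has length at least $\pi/\sqrt{\bar\mu}$. In Case 2D, the latter bound follows by substituting $h=x^{-1/2}\tilde h$.

By (6), an empty cell never shrinks. So the length of a bounded cell never falls below the smaller of its initial length and $\pi/(2\sqrt{\bar\mu})$. An outermost node moves into an unbounded cell only if that cell is nonempty, and then by at most 1. Hence the nodes remain bounded.

*The iterates converge.* Fix $\epsilon>0$. On the part of this compact set where $|\nabla\mathcal V|\ge\epsilon$, all sufficiently small steps are admissible, uniformly. Each iterate in that part increases $\mathcal V$ by a fixed amount, so by (5) there are only finitely many of them. Therefore $\nabla\mathcal V(\xi^{(i)})\to0$ and $\xi^{(i)}\to\xi^*$. The convergence of the profiles follows by continuity. Since the starting point was arbitrary and $\mathcal V$ increases, $\xi^*$ is the unique maximizer.

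*The rate is geometric.* On $X_{\xi^*}$ the operator $L=L_-+(p-1)g|f_k|^{p-1}$ is positive definite. By the implicit function theorem, $h_\xi\circ\Phi_\xi$ and $\mu$ are $C^1$ functions of $\xi$ near $\xi^*$. So are the Cauchy data of $h_\xi$ at an interior point of each cell. By the differential equation, so are the slopes in (6). Thus $\mathcal V$ is $C^2$ near $\xi^*$.

Let $v$ be the derivative of the sign-alternated minimizer in a direction $\delta\in\mathbb R^k$. It solves $Lv=\lambda f_k$ in each cell, with one constant $\lambda$, and $\langle f_k,v\rangle=0$. Differentiating the nodal conditions and (6) gives

$$
v(\xi_j^*\pm0)=-\delta_jf_k'(\xi_j^*),\qquad
(\nabla^2\mathcal V\,\delta)_j=2\varrho f_k'\,\big[v'(\xi_j^*+0)-v'(\xi_j^*-0)\big].
$$

If $\nabla^2\mathcal V\,\delta=0$, then $v$ solves $Lv=\lambda f_k$ on all of $I$. The Proposition gives $v=0$, and hence $\delta=0$. The Hessian at the maximum is therefore negative definite.

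Near $\xi^*$ the steps $t_i$ are consequently bounded below, and both $|\nabla\mathcal V|^2$ and $E_k-\mathcal V$ are comparable to $|\xi-\xi^*|^2$. So $E_k-\mathcal V(\xi^{(i)})$ decreases by a fixed factor at each step. ∎

### B. The minmax principle

Let $\Gamma_k$ be the family of compact symmetric subsets of $\{f\in X:\|f\|=1\}$ that admit no odd continuous map into $\mathbb R^k\setminus\{0\}$. These are the sets of genus at least $k+1$.

**Theorem 3.** *The stationary energies satisfy $E_0<E_1<E_2<\cdots$, and*

$$
E_k=\inf_{S\in\Gamma_k}\max_S\mathcal R
=\max_{\Lambda_1,\dots,\Lambda_k}\ \min_{\substack{\psi\ne0\\ \Lambda_1\psi=\dots=\Lambda_k\psi=0}}\mathcal R\{\psi\},
$$

*where the $\Lambda_j$ are continuous linear functionals on $X$. The maximum is attained at $\Lambda_j\psi=\psi(\xi_j^*)$.*

Adding one more point to $\xi^*$ excludes the minimizer $|f_k|$ and so strictly raises the minimum (4). By Theorem 2, $E_{k+1}>E_k$.

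Denote the infimum over $\Gamma_k$ by $c_k(g)$. On the unit sphere, $E$ is even, $C^1$ and bounded below, and it satisfies the Palais–Smale condition by the compact embedding. Under these hypotheses the Lusternik–Schnirelmann theorem [17] states that $c_k(g)$ is a critical value. By Theorem 1, $c_k(g)=E_j(g)$ for some $j$.

The function $c_k$ is continuous in $g$, because $\int|f|^{p+1}\varrho\,dx$ is bounded on sublevel sets of $E$. The $E_j(g)$ are continuous and strictly ordered, so $j$ does not depend on $g$. At $g=0$ the linear minmax principle gives $j=k$.

Every $S\in\Gamma_k$ contains a zero of the odd map $(\Lambda_1,\dots,\Lambda_k)$. The constrained minimum is thus at most $c_k=E_k$. Equality holds for the point constraints at $\xi^*$, by Section II A. ∎

## IV. An identity for the second variation

It remains to prove the Proposition. The generators of translations and dilations are familiar comparison functions in the uniqueness theory of positive solutions, as in Kwong's work [18]. We use them instead as a moving basis for the linearized equation. This basis stays regular across the nodes.

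### A. Normal form

In both cases, Eq. (3) and the equation $Lv=\lambda f$ reduce to

$$
u''=(n-q)u,\qquad z''=(pn-q)z-\lambda\nu u,\qquad n=|u|^{p-1}, \tag{8}
$$

for functions of $y\in I$.

In Case 1D take $y=x$, $(u,z)=g^{1/(p-1)}(f,v)$, $q=\mu-V$ and $\nu=1$.

In Case 2D take $y=\frac32x^{2/3}$ and $(u,z)=g^{1/2}x^{1/3}(f,v)$, and rename $2\lambda/3$ as $\lambda$. Then $\nu=y$ and

$$
q=ay-By^4-Cy^{-2},\qquad a=\tfrac23\mu,\quad B=(\tfrac23)^4,\quad C=\tfrac14(9m^2-1)>0 .
$$

In either case $\int\nu uz\,dy$ is a positive multiple of $\langle f,v\rangle$. Moreover, $q''<0$ except possibly at one point, and $q\to-\infty$ at both ends of $I$. Also $q>0$ at a maximum of $|u|$.

Put $\kappa=2/(p-1)$ and $c=3q'^2-2qq''$. We need $C^1$ functions $\alpha_0,\beta_0$ and a continuous function $\omega$ such that

$$
2q\beta_0+q'\alpha_0=\nu,\qquad\beta_0'=q'\omega,\qquad\alpha_0'=\beta_0-2q\omega, \tag{9}
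$$

and

$$
c\ge0,\qquad\omega\ge0,\quad\omega\not\equiv0,\qquad
\gamma:=(\kappa-\tfrac12)\nu\beta_0-\tfrac12\nu'\alpha_0\ge0 . \tag{10}
$$

*Case 1D.* Let $\eta=2q+3rV'$. Since $rV''=V'$, we have $\eta'=(1+3r')V'$ and $c=\eta V''$. By (2), $\eta\ge\eta(0)=2\mu>0$. Direct differentiation shows that (9) holds with

$$
\beta_0=\frac1\eta,\qquad\alpha_0=-\frac{3r}{\eta},\qquad\omega=\frac{1+3r'}{\eta^2}.
$$

Since $r$ has the sign of $x$, we have $r'(0)\ge0$ and $\omega(0)>0$. Finally, $\gamma\ge0$ because $p\le5$.

*Case 2D.* With $s=y^3$,

$$
c=3a^2+24B^2s^2+24aC/s-84BC .
$$

Since $q$ is positive somewhere, $a>2\sqrt{BC}$. Thus $3a^2>12BC$. The arithmetic–geometric mean inequality gives

$$
24B^2s^2+24aC/s\ge3(3456\,a^2B^2C^2)^{1/3}>72BC .
$$

Hence $c>0$. Define

$$
\alpha_0=\frac{3yq'-2q}{c}=\frac{y(a-10Bs+8C/s)}{c},\qquad
\beta_0=\frac{q'-yq''}{c}=\frac{a+8Bs+8C/s}{c}.
$$

They satisfy $2q\beta_0+q'\alpha_0=y$ and $3q'\beta_0+q''\alpha_0=1$. Differentiating these two relations and solving for $\beta_0'$ and $\alpha_0'-\beta_0$ gives (9), with $c\,\omega=-4q''\beta_0-q'''\alpha_0$. Explicitly,

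$$
\omega=\frac{72B(as+2Bs^2+14C)}{y\,c^2}>0,\qquad\gamma=\frac{9By^4}{c}>0 .
$$

### B. Behavior at the ends

On each of the two end intervals where $q\le0$, the function $u^2$ is strictly convex and tends to zero at the end of $I$. So $u\ne0$ there, and $|u|$ decreases strictly towards the end. Put $\ell=-u'/u$.

Consider an infinite end, say $y\to+\infty$. Write $O^*$ for a bound that holds up to a factor $e^{Ky}$. The functions $q,q',\nu,\alpha_0,\beta_0$ and $1/c$ are $O^*(1)$.

We have $\ell'=\ell^2+q-n$. If $\ell<\sqrt{-q}$ at some point of the tail, this equation would make $\ell$ negative further on, since $q$ decreases. Thus $\ell\ge\sqrt{-q}\to\infty$, and $u$ decays faster than any exponential. Integrating (8) from infinity gives $u'=O^*(u)$.

Taking $u>0$ on the tail, we have for large $y$

$$
(-\partial_y^2+pn-q)(y^2u)\ge(4y\ell-2)u\ge\nu u .
$$

The maximum principle gives $|z|\le Ky^2u$. Integrating (8) again gives $z'=O^*(u)$.

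In Case 2D, $fe^{im\vartheta}$ and $ve^{im\vartheta}$ are smooth on the plane by elliptic regularity. Near $y=0$ we therefore have

$$
u=y^\sigma\hat u(y^3),\qquad z=y^\sigma\hat z(y^3),\qquad\sigma=\tfrac12(3m+1)\ge2, \tag{11}
$$

with $\hat u$ and $\hat z$ smooth. Here $\hat u(0)\ne0$, since this value determines the regular solution of the linear equation $u''=(n-q)u$.

### C. The moving basis

First we show that

$$
b:=u'^2-uu''>0\quad\text{on } I .
$$

This is clear at the nodes. On an interval where $u\ne0$, put $w=(p-1)n\ell+q'$. Then $b=u^2\ell'$, and (8) gives

$$
b'=u^2w,\qquad w'=(p-1)\frac{n}{u^2}\,b-\big[(p-1)^2n\ell^2-q''\big].
$$

The coupling coefficients are positive, and the bracket is positive except possibly at one point. If $b\le0$ and $w\le0$ somewhere, both are therefore negative to the right of that point, and $b$ keeps decreasing. This is impossible, because $b$ is positive at a node and tends to zero at an end of $I$. If $b\le0$ and $w\ge0$, the same argument applies to the left. So $b>0$, and also $\Delta:=u'^2+\kappa b>0$.

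For pairs $Z=(Z_1,Z_2)$ define

$$
\mathcal DZ=\big(Z_1'-Z_2,\ Z_2'-(pn-q)Z_1\big),\qquad[Z,\tilde Z]=Z_1\tilde Z_2-Z_2\tilde Z_1 .
$$

Then $[Z,\tilde Z]'=[\mathcal DZ,\tilde Z]+[Z,\mathcal D\tilde Z]$. Introduce

$$
U=(u,u'),\qquad T(\alpha,\beta)=\alpha\,(u',u'')+\beta\,\big(\kappa u,(\kappa+1)u'\big).
$$

Using (8) and $u'''=(pn-q)u'-q'u$, we obtain for any $C^1$ functions $\alpha,\beta$

$$
\begin{gathered}
\mathcal DU=\big(0,-(p-1)nu\big),\\
\mathcal DT(\alpha,\beta)=T(\alpha'-\beta,\beta')-\big(0,(2q\beta+q'\alpha)u\big),\\
[T(\alpha,\beta),T(\tilde\alpha,\tilde\beta)]=(\alpha\tilde\beta-\beta\tilde\alpha)\Delta,\qquad
[T(\alpha,\beta),U]=\alpha b-\beta uu' .
\end{gathered}
$$

Choose $\Psi=T(2q,-q')$, $\Theta=T(3q',-q'')$ and $Y=T(\alpha_0,\beta_0)$. By (9),

$$
\mathcal D\Psi=\Theta,\qquad\mathcal DY=-\omega\Psi-(0,\nu u),\qquad[\Psi,\Theta]=c\Delta,\qquad[\Psi,Y]=\nu\Delta . \tag{12}
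$$

The pairs $U$ and $\Psi$ form a basis at every point, because

$$
P:=[\Psi,U]=2qb+q'uu'>0 .
$$

To prove this, note that $u\Psi_1=2quu'-\kappa q'u^2$ and

$$
P'=[\Theta,U]-(p-1)nu\Psi_1=3q'b+q''uu'-(p-1)nu\Psi_1 . \tag{13}
$$

These formulas are invariant under reflection of $y$, so it suffices to consider the side where $q'\le0$. There are three possibilities.

1. If $q\ge0$ and $uu'\le0$, then $P>0$ directly. At $q=0$ we use that $q'<0$ and $uu'<0$.

2. If $q>0$ and $uu'>0$, move right to the next critical point of $u$. There $b=(q-n)u^2>0$, so $q>0$ and $P>0$ at that point. Along the way every term in (13) is nonpositive. Hence $P>0$ at the starting point.

3. If $q<0$, then $uu'<0$ and $u\Psi_1>0$. Eliminating $b$ from (13) gives
$$
\big(|q|^{-3/2}P\big)'=|q|^{-3/2}\Big(\frac{c\,uu'}{2|q|}-(p-1)nu\Psi_1\Big)<0 .
$$
By Section IV B, $|q|^{-3/2}P$ tends to zero at the end of $I$. Therefore
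$$
P(y)\ge\tfrac12|q(y)|^{3/2}\,\Big|\int_y^{\rm end}|q|^{-5/2}c\,uu'\,dt\Big|>0 . \tag{14}
$$

At an infinite end, (14) and $|\ell|\to\infty$ give $P\ge e^{-K|y|}u^2$ for some $K$. At $y=0$ in Case 2D we have $|q|\asymp y^{-2}$ and $c\asymp y^{-3}$, so $P\ge{\rm const}\cdot y^{2\sigma-1}$.

### D. The identity

Put $W=(z,z')-\lambda Y$. By (8) and (12), $\mathcal DW=\lambda\omega\Psi$. Expand $W=\tau U+\phi\Psi$, so that $P\tau=[\Psi,W]$ and $P\phi=[W,U]$. Then

$$
\tau'U+\phi'\Psi+\tau\,\mathcal DU+\phi\,\Theta=\lambda\omega\Psi .
$$

Taking brackets with $\Psi$ and with $U$ gives

$$
P\tau'=(p-1)nu\Psi_1\tau-c\Delta\phi,\qquad
P\phi'=\lambda\omega P-(p-1)nu^2\tau-[\Theta,U]\phi .
$$

Together with (13), these imply

$$
(P\tau\phi)'=\lambda\omega P\tau-c\Delta\phi^2-(p-1)nu^2\tau^2 .
$$

Equations (12) and (9) also give

$$
[Y,W]'=-\omega P\tau+\nu u(z-\lambda Y_1)-\lambda\nu\omega\Delta,
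$$

$$
\nu uY_1=\big(\tfrac12\nu\alpha_0u^2\big)'+(\gamma+\nu q\omega)u^2 .
$$

Combine the last three formulas and use $\Delta+qu^2=(\kappa+1)b+nu^2$. The result is

$$
\lambda\nu uz=\mathcal B'+\lambda^2\Big\{\gamma u^2+\nu\omega\big[(\kappa+1)b+nu^2\big]\Big\}+c\Delta\phi^2+(p-1)nu^2\tau^2, \tag{15}
$$

where

$$
\mathcal B=\frac{[\Psi,W]\,[W,U]}{P}+\lambda[Y,W]+\tfrac12\lambda^2\nu\alpha_0u^2 .
$$

The term $\mathcal B$ vanishes at both ends of $I$. At an infinite end, all components of $U,\Psi,Y,W$ are $O^*(u)$. The lower bound on $P$ then gives $\mathcal B=O^*(u^2)\to0$.

At $y=0$ in Case 2D we have $\beta_0=O(1)$ and $y\beta_0-\alpha_0=2\gamma=O(y^7)$. By (11), the last two terms of $\mathcal B$ are $O(y^{2\sigma-1})$, and $[\Psi,W]=O(y^{2\sigma-4})$. Moreover,

$$
[W,U]=-u^2(z/u)'-\lambda\big(\beta_0u^2(y\ell)'-2\gamma b\big)=O(y^{2\sigma+2}).
$$

So the first term of $\mathcal B$ is $O(y^{2\sigma-1})$ as well.

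Integrating (15), we obtain

$$
\lambda\int\nu uz\,dy=\int\Big(\lambda^2\big\{\gamma u^2+\nu\omega[(\kappa+1)b+nu^2]\big\}+c\Delta\phi^2+(p-1)nu^2\tau^2\Big)dy . \tag{16}
$$

By (10), every term on the right is nonnegative. If the integral vanishes, then $\lambda=0$, because $b>0$ and $\omega\not\equiv0$. Also $\tau=\phi=0$, because $c$ and $u$ vanish at only finitely many points. Hence $z=0$, which proves the Proposition. ∎

As an illustration, take $V=x^2$, $p=3$, $z=\partial_\mu u$ and $N=\int u^2dx$. On every branch, (16) gives

$$
\frac{dN}{d\mu}\ge\int\Big(\frac{u^2}{2\mu+4x^2}+\frac{8(2b+u^4)}{(2\mu+4x^2)^2}\Big)dx>0 .
$$

As a formal check, insert the Thomas–Fermi profile $u^2=(\mu-x^2)_+$ and neglect $b$. Both sides then equal $2\sqrt\mu$.

## V. Conclusion

For the traps considered here, the Rayleigh functional reproduces the variational theory of the linear eigenvalue problem at every repulsive coupling. Each normalized stationary state is determined by its number of nodes. That number equals its real Morse index and its position in the minmax sequence. Every excited state can be computed by minimizing over the profile and ascending in the nodes, with no initial approximation to the state.

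The results have definite limits. We have not shown that condition (2) is necessary, and uniqueness at a prescribed norm in an arbitrary convex trap is not settled here. In the plane, the theorems concern a fixed winding number $m\ge1$. The argument fails for $m=0$, where $c$ changes sign, and it does not address non-axial vortex configurations. The convergence rate in Theorem 2 may depend on $k$ and $g$.
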